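\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exam}{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dN}{\mathbb{N}}
\newcommand{\dT}{\mathbb{T}}
\newcommand{\dZ}{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Transfer of Positivstellens\"atze]{Transfer of Positivstellens\"atze from an Algebra to its Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Savchuk and Schm\"udgen showed that a Positivstellensatz with denominators passes from an operator algebra $\cA$ to $M_n(\cA)$ when $\cA$ is an Ore domain. We prove this and its converse under a weak finiteness condition, satisfied by all domains and all noetherian algebras. For arbitrary algebras the transfer is false, even in the commutative case. Without denominators it fails for finitely generated noetherian domains. Both failures can begin at any prescribed matrix size greater than one.
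\end{abstract}

\maketitle

\section{Introduction}

A Positivstellensatz certifies positivity by an identity between sums of hermitian squares. Once such a theorem is known for a $*$-algebra $\cA$, one would like to have it for the matrices over $\cA$ as well. The model is the matrix version of Artin's theorem, due to Gondard and Ribenboim \cite{gr} and to Procesi and Schacher \cite{ps}.

Write $\cA_+$ for the positive elements of $\cA$, $\sum\cA^2$ for the sums of hermitian squares, and $\cA^\circ$ for the elements that are neither left nor right zero divisors. Savchuk and Schm\"udgen \cite{ss} distinguish four kinds of certificate for $x\in\cA_+$:
\begin{itemize}
\item \textit{type I}: $x\in\sum\cA^2$;
\item \textit{type II}: $c^*xc\in\sum\cA^2$ for some $c\in\cA^\circ$;
\item \textit{type III}: $xc=cx\in\sum\cA^2$ for some $c\in\cA^\circ\cap\sum\cA^2$;
\item \textit{type IV}: $xc_1\cdots c_k=b_1\cdots b_l$, where the $c_i\in\cA^\circ\cap\sum\cA^2$ commute with $x$ and with each other, and the $b_j\in\sum\cA^2$ commute with each other.
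\end{itemize}
A type \textit{holds for $\cA$} if every $x\in\cA_+$ has such a certificate.

The transfer theorem \cite[Theorem 2]{ss} states that type II passes from an $O^*$-algebra $\cA$ to $M_n(\cA)$, with diagonal denominators, provided that $\cA$ has no zero divisors and satisfies the Ore condition. Problem 4 of \cite{ss} asks whether type I also passes to matrices. Later work includes Cimpri\v c's Krivine--Stengle theorem for matrices over any commutative ring \cite{cim}, in which the multipliers may be zero divisors. Recently Dritschel, Klep, McCullough and Vol\v ci\v c \cite{dkmv} proved type I for matrix polynomials on compact nonsingular real surfaces. This settles affirmatively the case of the sphere, which was singled out in \cite{ss}.

Our first purpose is to prove the transfer of type II without the Ore condition and in the presence of zero divisors. The second is to decide whether it needs any hypothesis at all. It does, and no fixed matrix size is decisive for any of the four types. For type I this can be seen on a simple algebra.

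\begin{exam}\label{ex_intro}
Let $\cA$ consist of the trigonometric polynomials $f(\theta)$ with coefficients in $M_{n+1}(\dC)$ such that
$$f(0)\in\dC I\quad\mbox{and}\quad\tr f'(0)=0.$$
Then type I holds for $M_k(\cA)$ exactly when $k\leq n$. This follows from the matrix Fej\'er--Riesz theorem \cite{ro} and Proposition \ref{prop_jets} below.
\end{exam}

The paper is arranged as follows. Notation is fixed in Section \ref{sect_prelim}. In Section \ref{sect_transfer} we introduce algebras of finite rank. They include every $O^*$-algebra without an infinite orthogonal family, and so every domain and every noetherian algebra. For these algebras type II holds for $M_n(\cA)$ if and only if it holds for $\cA$, and under the Ore condition the denominators can be taken scalar (Theorem \ref{thm_transfer}).

The remaining sections concern the limits of this result. In Section \ref{sect_jets} we construct, for each $n$, a finitely generated noetherian domain for which type I holds in size $n$ and fails in size $n+1$ (Theorem \ref{thm_jets}). Section \ref{sect_adjoin} describes a way of forcing type I in a given size. In Section \ref{sect_comm} it yields a commutative algebra for which type I holds up to size $n$, while none of the types I--IV holds in any larger size (Theorem \ref{thm_comm}). Thus the finiteness condition cannot be omitted. In Section \ref{sect_nonore} it yields a domain with type I and a positive $2\times2$ matrix that has no diagonal denominator (Theorem \ref{thm_nonore}). Thus the Ore condition is unnecessary for type II, but cannot be dropped if the denominators are to have the shape obtained in \cite{ss}. We end with some problems.

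\section{Preliminaries}\label{sect_prelim}

All algebras are complex and unital. A \textit{domain} is an algebra without zero divisors. An \textit{$O^*$-algebra} is an algebra of linear operators on a nonzero unitary space that contains the identity and an adjoint of each of its elements; see \cite{s1}. If $\cA$ is an $O^*$-algebra, so is $M_n(\cA)$. In both algebras an element $a$ is \textit{positive} if $\langle a\varphi,\varphi\rangle\geq0$ for all vectors $\varphi$. For rectangular matrices $G,H$ over $\cA$ and for $a\in\cA_+$, $u\in\cA$ we have
\begin{equation}\label{eq_proper}
G^*GH=0\ \Rightarrow\ GH=0,\qquad u^*au=0\ \Rightarrow\ au=0.
\end{equation}
The second implication comes from the Cauchy--Schwarz inequality.

The cone $\sum M_n(\cA)^2$ consists of the finite sums $\sum g^*g$ with rows $g\in M_{1,n}(\cA)$, that is, of the matrices $G^*G$ with $G$ rectangular. A principal submatrix of a sum of squares is therefore a sum of squares. In particular, type I for $M_n(\cA)$ implies type I for $M_k(\cA)$ when $k\leq n$.

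Because of the involution, the left and right Ore conditions for $\cA^\circ$ are equivalent. Standard facts on quotient rings are taken from \cite{gw}.

\section{Artin's Theorem for Matrices over Algebras of Finite Rank}\label{sect_transfer}

In this section $\cA$ and $\cB$ are $O^*$-algebras.

\subsection{}
We begin with an algebraic substitute for operators of rank one. It is related to the insulators of Handelman and Lawrence \cite{hl}.

\begin{defn}
A nonzero element $p\in\cB$ is an \textit{atom} if $xpy=0$ with $x,y\in\cB$ implies $xp=0$ or $py=0$. A family $u_1,\dots,u_r$ is \textit{total} if $u_1^*y=\dots=u_r^*y=0$ with $y\in\cB$ implies $y=0$. We say that $\cB$ has \textit{finite rank} if it contains a finite total family of atoms.
\end{defn}

\begin{lemma}\label{lemma_atoms}
\begin{enumerate}
\item[(i)] If $p$ is an atom, then so are $p^*$ and all nonzero elements $apb$.
\item[(ii)] If $p$ is an atom, $pz\neq0$ and $(pz)^*y=0$, then $p^*y=0$.
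\item[(iii)] If $u_1,\dots,u_r$ is total, then $\sum_iu_iu_i^*\in\cB^\circ$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assertion (i) is immediate from the definition, and (ii) is the defining property of the atom $p^*$. If $\sum_iu_iu_i^*y=0$, then all $u_i^*y$ vanish by (\ref{eq_proper}), so $y=0$. As $\sum_iu_iu_i^*$ is self-adjoint, (iii) follows.
\end{proof}

Call $x$ and $y$ \textit{orthogonal} if $x^*y=0$.

\begin{prop}\label{prop_rank}
\begin{enumerate}
\item[(i)] If $\cA$ contains no infinite family of pairwise orthogonal nonzero elements, then $\cA$ has finite rank. This applies whenever $\cA$ has the ascending chain condition on right annihilators, in particular to domains and to noetherian algebras.
\item[(ii)] If $\cA$ has finite rank, then so has $M_n(\cA)$.
\end{enumerate}
\end{prop}
\begin{proof}
(i): Suppose that a nonzero right ideal $J$ contains no atom, and take $0\neq x\in J$. Then $x^*x$ is not an atom, since otherwise $xx^*x\in J$ would be one. Hence $y^*x^*xw=0$ for some $y,w$ with $xy\neq0$ and $xw\neq0$. So $J$ contains nonzero orthogonal elements $x_1,y_1$. The same argument gives nonzero orthogonal elements $x_2,y_2\in y_1\cA$, and so on. The $x_i$ are pairwise orthogonal, contrary to the assumption. Thus every nonzero right ideal contains an atom.

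Now choose a maximal orthogonal family of atoms $u_1,\dots,u_r$. If $y\neq0$ and all $u_i^*y=0$, an atom in $y\cA$ would enlarge it. So the family is total.

If $x_1,x_2,\dots$ are nonzero and pairwise orthogonal, then the right annihilators of the sets $\{x_j^*:j>k\}$ increase strictly with $k$. This proves the second sentence.

(ii): Let $(u_i)$ be a total family of atoms in $\cA$. The entries of $X(u_iE_{jj})Y$ are $x_{kj}u_iy_{jl}$, so the $u_iE_{jj}$ are atoms. They clearly form a total family.
\end{proof}

\subsection{}
The next lemma replaces the diagonalization procedure of \cite{ss}. It rests on the classical alternative between the Ore condition and the existence of independent right ideals; compare \cite{gh}. Here a missing common multiple allows us to merge two members of a total family. In a shortest family, therefore, all the common multiples needed for orthogonalization exist.

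\begin{lemma}\label{lemma_gs}
Let $\cB$ have finite rank and let $a\in\cB_+$. There is a total family of atoms $u_1,\dots,u_r$ with $u_i^*au_j=0$ for $i\neq j$.
\end{lemma}
\begin{proof}
Start with a total family of atoms of minimal length $r$. Suppose that $u_i^*au_j=0$ whenever $i<k$ and $j\neq i$. Let $j>k$ be such that $h:=u_k^*au_j\neq0$. Then $g:=u_k^*au_k\neq0$ by (\ref{eq_proper}). From $gg^*\neq0$ and $hh^*\neq0$ we get
\begin{equation}\label{eq_nonzero}
gu_k^*\neq0,\qquad hu_j^*\neq0.
\end{equation}

We claim that $g\cB\cap h\cB\neq\{0\}$. Otherwise consider
$$v=u_kg^*+u_jh^*=(u_ku_k^*+u_ju_j^*)au_k.$$
If $v^*w=0$, then $gu_k^*w=-hu_j^*w$, so both sides vanish. Since $u_k^*,u_j^*$ are atoms, (\ref{eq_nonzero}) gives $u_k^*w=u_j^*w=0$. Taking $w=1$ we see that $v\neq0$, so $v$ is an atom. Replacing the pair $u_k,u_j$ by $v$ produces a shorter total family, a contradiction.

Choose $x,y$ with $gx=hy\neq0$. Then $q=(u_jy)^*$ is an atom. Put
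$$u_j'=(u_jy-u_kx)q.$$
We have $u_k^*au_j'=(hy-gx)q=0$, and $u_i^*au_j'=0$ for $i<k$. If $u_k^*w=u_j'^*w=0$, then $(u_jyq)^*w=0$. As $u_jyq=q^*q\neq0$, Lemma \ref{lemma_atoms}(ii) yields $u_j^*w=0$. So the family stays total when $u_j$ is replaced by $u_j'$. By minimality $u_j'\neq0$, and hence $u_j'$ is an atom.

Doing this for each $j>k$ extends our supposition from $k$ to $k+1$. The lemma follows by induction.
\end{proof}

\begin{prop}\label{prop_local}
If $\cB$ has finite rank, the following are equivalent:
\begin{enumerate}
\item[(i)] type II holds for $\cB$;
\item[(ii)] for all $a\in\cB_+$ and $0\neq p\in\cB$ there is $z\in\cB$ with $pz\neq0$ and $(pz)^*a(pz)\in\sum\cB^2$;
\item[(iii)] for each $a\in\cB_+$ there is $c\in\cB^\circ\cap\sum\cB^2$ with $cac\in\sum\cB^2$.
\end{enumerate}
\end{prop}
\begin{proof}
Applying (i) to $p^*ap$ gives (ii), and (iii) implies (i) trivially. Assume (ii) and take $u_1,\dots,u_r$ from Lemma \ref{lemma_gs}. Choose $v_i=u_iz_i\neq0$ with $v_i^*av_i\in\sum\cB^2$. By Lemma \ref{lemma_atoms} the family $(v_i)$ is total and $c=\sum_iv_iv_i^*\in\cB^\circ$. Since $v_i^*av_j=0$ for $i\neq j$, we obtain $cac=\sum_iv_i(v_i^*av_i)v_i^*\in\sum\cB^2$.
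\end{proof}

\subsection{}
We can now prove the transfer theorem.

\begin{thm}\label{thm_transfer}
Let $\cA$ be an $O^*$-algebra of finite rank, for instance a domain or a noetherian algebra, and let $n\in\dN$. Then type II holds for $M_n(\cA)$ if and only if it holds for $\cA$. In this case, for each $X\in M_n(\cA)_+$:
\begin{enumerate}
\item[(i)] there is $C\in M_n(\cA)^\circ\cap\sum M_n(\cA)^2$ with $CXC\in\sum M_n(\cA)^2$;
\item[(ii)] if $\cA^\circ$ is an Ore set, there is $d\in\cA^\circ$ with $d^*Xd\in\sum M_n(\cA)^2$.
\end{enumerate}
\end{thm}
\begin{proof}
Proposition \ref{prop_local} applies to $\cA$ and to $M_n(\cA)$. Assume type II for $\cA$. Let $X\in M_n(\cA)_+$, and let $P\in M_n(\cA)$ have a nonzero $j$-th column $u$. Choose $z\in\cA^\circ$ with $z^*(u^*Xu)z\in\sum\cA^2$, and put $Z=zE_{jj}$. Then $PZ\neq0$ and $(PZ)^*X(PZ)$ is a sum of squares. Proposition \ref{prop_local} gives type II for $M_n(\cA)$, together with (i).

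Conversely, assume type II for $M_n(\cA)$. Let $a\in\cA_+$ and $0\neq p\in\cA$. Take a denominator $C=(c_{ij})\in M_n(\cA)^\circ$ for $p^*apE_{11}$. Since $pE_{11}C\neq0$, some $pc_{1j}$ is nonzero. The element $(pc_{1j})^*a(pc_{1j})$ is a diagonal entry of $C^*(p^*apE_{11})C$, so it lies in $\sum\cA^2$. By Proposition \ref{prop_local}, type II holds for $\cA$.

For (ii), let $\cQ$ be the classical right quotient ring of $\cA$ and $(u_i)$ a finite total family of atoms in $\cA$. An essential right ideal of $\cQ$ meets each $u_i\cQ$ nontrivially, so it contains nonzero elements $v_i\in u_i\cA$. It then contains $\sum_iv_iv_i^*$, which is invertible in $\cQ$ by Lemma \ref{lemma_atoms}. Thus $\cQ$ has no proper essential right ideal, that is, $\cQ$ is semisimple. The matrix $C$ from (i) is injective on $\cA^n$ and hence on $\cQ^n$. As $\cQ^n$ has finite length, $C$ is invertible over $\cQ$. Write $C^{-1}=Wd^{-1}$ with $W\in M_n(\cA)$ and $d\in\cA^\circ$. Then $d^*Xd=W^*(CXC)W$ is a sum of squares.
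\end{proof}

As a consequence, \cite[Theorem 5]{ss} extends to algebras with zero divisors. Positivity in a crossed product refers to the regular covariant representation.

\begin{cor}
Let $\cA$ have finite rank, let $\cA^\circ$ be an Ore set, and let $\alpha$ be an action of a finite group $G$ by $*$-automorphisms. If type II holds for $\cA$, then it holds for $\cA\times_\alpha G$.
\end{cor}
\begin{proof}
We follow \cite[Section 5]{ss}. There $\cA\times_\alpha G$ is embedded in $M_{|G|}(\cA)$, preserving positivity, so that $a\in\cA$ becomes $\diag(\alpha_g(a))_{g\in G}$. A conditional expectation shows that an element of $\cA\times_\alpha G$ which is a sum of squares of matrices is a sum of squares in $\cA\times_\alpha G$.

Given a positive $X$, take $d$ from Theorem \ref{thm_transfer}(ii). By the Ore condition there is $t\in\cA^\circ$ lying in $\alpha_g^{-1}(d)\cA$ for all $g$. The matrix of $t$ is not a zero divisor and has the form $dW$. So $t^*Xt$ is a sum of squares.
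\end{proof}

\begin{exam}\label{ex_rankone}
Let $\cA$ be a domain with type II, and let $g,h\neq0$ satisfy $g\cA\cap h\cA=\{0\}$. The row $v=(g,h)$ is injective on $\cA^2$. Given $X\in M_2(\cA)_+$, choose $z\neq0$ with $z^*vXv^*z\in\sum\cA^2$. Then $C=v^*zz^*v$ lies in $M_2(\cA)^\circ$, and $CXC$ is a sum of squares. This denominator is a column times a row. We show in Section \ref{sect_nonore} that degenerate denominators can be unavoidable.
\end{exam}

\section{Positivstellens\"atze of Type I for Noetherian Domains}\label{sect_jets}

\subsection{}
Fix $n\in\dN$ and put $m=n+1$. Let $\cB$ be a $*$-algebra of bounded operators such that type I holds for all $M_k(\cB)$. Suppose that we are given a surjective $*$-homomorphism
$$\pi:\cB\to M_m(\dC[s]/(s^3)),\qquad\pi(b)=b^{(0)}+sb^{(1)}+s^2b^{(2)},$$
where $s^*=s$. We study the $*$-subalgebra
\begin{equation}\label{eq_jets}
\cA=\{b\in\cB:\ b^{(0)}\in\dC I,\ \tr b^{(1)}=0\}.
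\end{equation}
Let $\rho:\cB\to\cD:=M_m(\dC[s]/(s^2))$ be the reduction of $\pi$. Note that $\ker\rho\subseteq\cA$. All these maps are applied to matrices entrywise. A rectangular matrix $u$ is an \textit{isometry} if $u^*u=I$.

\begin{lemma}\label{lemma_lift}
For each isometry $u$ over $\cD$ there is an isometry $U$ over $\cB$ with $\rho(U)=\binom u0$.
\end{lemma}
\begin{proof}
Choose $U_1$ with $\rho(U_1)=u$ and put $h=I-U_1^*U_1$. Then $\rho(h)=0$, and $-2M\leq h\leq1$ for some $M\in\dN$. Let $p(t)=(1+\frac t{2M})^M$. We have
$$1-(1-t)p(t)^2=t^2q(t)$$
with a real polynomial $q$. By the inequality of arithmetic and geometric means, $q\geq0$ on $[-2M,1]$. So $q(h)$ is positive, and $q(h)=W^*W$ over $\cB$. Take $U=\binom{U_1p(h)}{Wh}$.
\end{proof}

The dimension count in the next proof is in the spirit of Choi's examples of $n$-positive maps that are not $(n+1)$-positive \cite{choi}. Comparing terms of lowest order is a standard obstruction to sums of squares; see e.g.\ \cite{sch}.

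\begin{prop}\label{prop_jets}
Type I holds for $M_n(\cA)$ and fails for $M_{n+1}(\cA)$.
\end{prop}
\begin{proof}
Let $Y\in M_n(\cA)_+$ and write $Y=G^*G$ with $G\in M_{l,n}(\cB)$, $l\geq n$. It suffices to find an isometry $u$ over $\cD$ such that $u\rho(G)$ has entries in $\rho(\cA)$. Indeed, with $U$ as in Lemma \ref{lemma_lift}, the matrix $UG$ then has entries in $\cA$, and $Y=(UG)^*(UG)$.

We view matrices over $\cD$ as matrices over $\dC[s]/(s^2)$, divided into $m\times m$ blocks. The blocks of $Y^{(0)}=G^{(0)*}G^{(0)}$ are scalar. After a congruence of $Y$ by an element of $GL_n(\dC)$ we may therefore assume $Y^{(0)}=\diag(I_{rm},0)$. Left multiplication by a constant unitary brings $\rho(G)$ to the form
$$\begin{pmatrix}I_{rm}+sP&sQ\\ sR&sS\end{pmatrix}.$$
Multiplying further by the unitary $\diag(I+\frac s2(P^*-P),I)$, we may assume $P=P^*$. Then
$$Y^{(1)}=\begin{pmatrix}2P&Q\\Q^*&0\end{pmatrix},$$
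so all blocks of $P$ and $Q$ have trace zero. The first $r$ block rows are thus as required.

Each remaining scalar row has the form $s(w_1,\dots,w_n)$ with $w_i\in M_{1,m}(\dC)$. Since $n<m$, there is a unit column $\xi\in\dC^m$ with $w_i\xi=0$ for all $i$. Replace this row by the block row $s(\xi w_1,\dots,\xi w_n)$, whose blocks have trace zero. Together these replacements amount to left multiplication by a constant isometry. This proves the first assertion.

Now choose $g\in M_{1,m}(\cB)$ with $\rho(g)=s(E_{11},\dots,E_{1m})$, and put $X=g^*g$. Then $\rho(X)=0$, so $X\in M_m(\cA)_+$. Moreover $X^{(2)}=\zeta\zeta^*$, where $\zeta^*=(e_1^*,\dots,e_m^*)$ and $e_1,\dots,e_m$ is the standard basis of $\dC^m$.

Suppose that $X=\sum f^*f$ with rows $f\in M_{1,m}(\cA)$. Then all $f^{(0)}$ vanish, and $\sum f^{(1)*}f^{(1)}=\zeta\zeta^*$. Hence each $f^{(1)}$ has the form $\xi\zeta^*=(\xi e_1^*,\dots,\xi e_m^*)$. The traces of these blocks are the coordinates of $\xi$, so $\xi=0$. This contradicts $\zeta\neq0$.
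\end{proof}

\subsection{}
To obtain a domain we use the matrix Fej\'er--Riesz theorem in two variables \cite[Theorem 1.1]{dkmv}: \textit{a matrix over $\dC[\dT^2]=\dC[z^{\pm1},w^{\pm1}]$ that is positive semidefinite on $\dT^2$ equals $G^*G$ for a rectangular matrix $G$ over $\dC[\dT^2]$.} This result is needed only in the following proof.

\begin{thm}\label{thm_jets}
For each $n\in\dN$ there is a finitely generated noetherian $*$-algebra $\cA$ of bounded operators, without zero divisors, such that type I holds for $M_k(\cA)$ if and only if $k\leq n$.
\end{thm}
\begin{proof}
Let $U,V\in M_m(\dC)$ be the clock and shift unitaries, so that $U^m=V^m=I$ and $UV=e^{2\pi i/m}VU$. The products $U^aV^b$, $0\leq a,b<m$, form a basis of $M_m(\dC)$. Let $\cB\subseteq M_m(\dC[\dT^2])$ be the $*$-algebra generated by $zU$ and $wV$, acting on $L^2(\dT^2,\dC^m)$. It is a skew Laurent polynomial ring and hence a domain.

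Give $z^jw^lU^aV^b$ the degree $(a-j,b-l)\in(\dZ/m)^2$. This grades $M_m(\dC[\dT^2])$ with components $U^aV^b\cB$, and the involution reverses degrees. By the quoted theorem, any $Y\in M_k(\cB)_+$ equals $G^*G$ with $G=\sum_{a,b}U^aV^bG_{ab}$ and rectangular matrices $G_{ab}$ over $\cB$. Taking components of degree zero gives $Y=\sum_{a,b}G_{ab}^*G_{ab}$. (This is the conditional expectation method of \cite{ss}.) So type I holds for all $M_k(\cB)$.

Let $\pi(b)$ be the Taylor expansion of $b(e^{is},1)$ modulo $s^3$. The image of $\pi$ contains $e^{ims}I$, which generates $\dC[s]/(s^3)$. It therefore contains $U$ and $V$, and $\pi$ is surjective. Proposition \ref{prop_jets} now applies to the algebra (\ref{eq_jets}).

Finally, $\cB$ is a finite module over its central subalgebra $\cZ=\dC[z^{\pm m},w^{\pm m}]$, and $\cZ_0=\cZ\cap\cA$ has finite codimension in $\cZ$. By the Artin--Tate lemma, $\cZ_0$ is finitely generated. Being a $\cZ_0$-submodule of $\cB$, the algebra $\cA$ is a finite $\cZ_0$-module. So it is finitely generated and noetherian.
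\end{proof}

\noindent\textbf{Remark.} Noetherian domains satisfy the Ore condition. Hence Problem 4 of \cite{ss} has a negative answer under all the hypotheses of \cite[Theorem 2]{ss}, even if type I is assumed up to any fixed size.

\section{Adjoining Factors of Positive Matrices}\label{sect_adjoin}

Let $\Omega_0$ be a set with a function $N:\Omega_0\to\dN$, and let $\cA_0$ be a $*$-algebra of bounded functions $f$ on $\Omega_0$ with $f(\omega)\in M_{N(\omega)}(\dC)$. Such an algebra acts by bounded operators on $\bigoplus_\omega\dC^{N(\omega)}$. A matrix over it is positive exactly when all its values are positive semidefinite.

Fix $n\in\dN$. Given $\Omega_j$ and $\cA_j$, let $\Omega_{j+1}$ be the set of all tuples $(\omega,(T_Y)_Y)$. Here $\omega\in\Omega_j$, the index $Y$ runs through $M_n(\cA_j)_+\setminus\{0\}$, and
$$T_Y\in M_n(M_{N(\omega)}(\dC)),\qquad T_Y^*T_Y=Y(\omega).$$
The projection $\Omega_{j+1}\to\Omega_j$ is surjective. We use it to pull back $N$ and $\cA_j$. Let $\cA_{j+1}$ be the $*$-algebra generated by $\cA_j$ and the $n^2$ blocks of each coordinate $T_Y$. We call these coordinates the \textit{factors of stage $j+1$}.

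The union $\cA=\bigcup_j\cA_j$ is a $*$-algebra of bounded functions on $\Omega=\varprojlim\Omega_j$. By construction,
\begin{equation}\label{eq_square}
M_n(\cA)_+=\{T^*T:\ T\in M_n(\cA)\}.
\end{equation}

For factors $T_1,\dots,T_r$ and $0\leq k\leq r$, let $\cB_k$ be the $*$-algebra generated by $\cA_0$ and the entries of $T_1,\dots,T_k$. Let $\Gamma_k$ be the image of $\Omega$ under the projection to $\Omega_0$ and the coordinates $T_1,\dots,T_k$. Then $\cB_k$ is an algebra of functions on $\Gamma_k$.

\begin{defn}
The factors $T_1,\dots,T_r$ form a \textit{chain} if, for $k=1,\dots,r$, the matrix $Y_k:=T_k^*T_k$ has entries in $\cB_{k-1}$ and
$$\Gamma_k=\{(\gamma,T):\ \gamma\in\Gamma_{k-1},\ T^*T=Y_k(\gamma)\}.$$
\end{defn}

By polar decomposition, the fibre of $\Gamma_k$ over $\gamma$ then consists of the matrices $UY_k(\gamma)^{1/2}$ with $U$ unitary.

\begin{lemma}\label{lemma_chain}
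Every finite subset of $\cA$ lies in the algebra $\cB_r$ of some chain.
\end{lemma}
\begin{proof}
Collect finitely many factors $T_Y$ that express the given elements. Add factors of earlier stages that express their indices $Y$, and repeat. The process ends with a finite set, which we order by stage. Then $Y_k$ has entries in $\cB_{k-1}$. In any point of $\Omega$ we may replace the coordinate $T_k$ by another solution of its equation, keep the other coordinates of the same and earlier stages, and choose the later ones anew. This gives the description of $\Gamma_k$.
\end{proof}

\section{Matrices over Commutative Algebras with Zero Divisors}\label{sect_comm}

Fix $n\in\dN$. We apply Section \ref{sect_adjoin} with $N=1$ and
$$\Omega_0=\{zz^*:\ z\in\dC^{n+1},\ \|z\|\leq1\}.$$
Let $X:\Omega_0\to M_{n+1}(\dC)$ be the inclusion and $\cA_0$ the algebra generated by its entries. The resulting algebra $\cA$ is commutative, and $X\in M_{n+1}(\cA)_+$. Fix a point $o\in\Omega$ with $X(o)=0$. Its images in the sets $\Gamma_k$ are also denoted by $o$.

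\begin{lemma}\label{lemma_domain}
$\cA$ is a domain.
\end{lemma}
\begin{proof}
The algebra $\cA_0$ embeds in the polynomials in $z,\bar z$. Suppose that the algebra $\cB_{k-1}$ of a chain is a domain. For $f\in\cB_k$ put
$$\tilde f(\gamma)=\int_{U(n)}|f(\gamma,UY_k(\gamma)^{1/2})|^2\,dU.$$
A polynomial in $T,\bar T$ that is invariant under $T\mapsto UT$ is a polynomial in the entries of $T^*T$, by the first fundamental theorem of invariant theory \cite{weyl}. So $\tilde f\in\cB_{k-1}$. If $fg=0$, then on each fibre $f$ or $g$ vanishes identically, because both are real analytic on the connected group $U(n)$. Hence $\tilde f\tilde g=0$, so $f=0$ or $g=0$.
\end{proof}

The following proposition is the main step. Each factor has only $n$ columns, and we use independent phases to keep different rows from being combined into a row of length $n+1$. An \textit{arc} is a germ at $s=0$ of a real analytic map of a real variable $s$.

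\begin{prop}\label{prop_arc}
Fix a chain. Let $H\in\sum M_{n+1}(\cB_r)^2$, and suppose that at every point the range of $H$ is contained in that of $X$. Then there are a unit vector $z$ and an arc $\gamma$ in $\Gamma_r$ such that
\begin{equation}\label{eq_arc}
\gamma(0)=o,\qquad X(\gamma(s))=s^2zz^*,
\end{equation}
and $H(\gamma(s))=O(s^4)$.
\end{prop}
\begin{proof}
By induction on $k$ we construct a number $p\geq0$, arcs $\gamma_{z,u}$ in $\Gamma_k$ and complex vector spaces $W_1,\dots,W_p$ with the following properties. The arcs are indexed by the unit vectors $z$ and by $u\in\dT^p$, and they satisfy (\ref{eq_arc}). The space $W_j$ consists of functions of $(z,u_1,\dots,u_{j-1})$, and $\dim W_j\leq n$. For every $f\in\cB_k$, the function $\dot f(z,u)=\frac d{ds}f(\gamma_{z,u}(s))|_{s=0}$ satisfies
\begin{equation}\label{eq_W}
\dot f\in\sum_{j=1}^p\big(u_jW_j+\bar u_j\overline{W_j}\big).
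\end{equation}
No continuity in $(z,u)$ is required. All arcs start at $o$, so by the product rule it suffices to check (\ref{eq_W}) on generators of the $*$-algebra $\cB_k$.

For $k=0$ take $p=0$ and $\gamma_z(s)=s^2zz^*$. Suppose that the data are given for $k-1$. Write $T_k(o)=Q\diag(I_\nu,0)P$ with $Q$ unitary and $P$ invertible. The matrix
$$(P^*)^{-1}Y_kP^{-1}=\begin{pmatrix}E&F\\F^*&K\end{pmatrix}\in M_n(\cB_{k-1})$$
has the value $\diag(I_\nu,0)$ at $o$. Along each arc $\gamma_{z,u}$, the Schur complement $K-F^*E^{-1}F$ is analytic, positive semidefinite, and zero at $s=0$. By Rellich's theorem \cite[Section II.6]{kato} it is diagonalized by an analytic unitary matrix. Its eigenvalues are nonnegative analytic germs and hence squares. So it equals $R^*R$ with an analytic square matrix $R=R_{z,u}$, and $R(0)=0$.

Introduce new parameters $\Delta=\diag(u_{p+1},\dots,u_{p+n-\nu})$, and lift the arc by
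$$T(s)=Q\begin{pmatrix}E^{1/2}&E^{-1/2}F\\0&\Delta R\end{pmatrix}P.$$
Then $T^*T=Y_k$ along the arc, $T(0)=T_k(o)$, and
$$\dot T=Q\begin{pmatrix}\frac12\dot E&\dot F\\0&\Delta\dot R\end{pmatrix}P.$$
Let $W_{p+i}$ be spanned by the entries of the $i$-th row of $\dot R$. This completes the induction.

Now take $k=r$ and write $H=\sum g^*g$ with rows $g$ over $\cB_r$. The assumption on the ranges gives $g(o)=0$ and $g(\gamma_{z,u}(s))\in\dC z^*$. Hence $\dot g(z,u)\in\dC z^*$. By (\ref{eq_W}),
$$\dot g=\sum_{j=1}^p(u_j\alpha_j+\bar u_j\beta_j),$$
where the rows $\alpha_j$ and $\beta_j$ have entries in $W_j$ and $\overline{W_j}$, respectively. The $n+1$ entries of each of these rows are linearly dependent. So each row takes its values in a fixed hyperplane.

Choose $z$ so that $z^*$ avoids these finitely many hyperplanes, for all the rows $g$. For fixed $u_1,\dots,u_{p-1}$, the vectors $\alpha_p$ and $\beta_p$ are Fourier coefficients of $\dot g$ with respect to $u_p$. They therefore lie in $\dC z^*$, and vanish by the choice of $z$. Repeating this for $p-1,\dots,1$ gives $\dot g(z,u)=0$ for all $u$. Thus every $g$ is $O(s^2)$ along $\gamma_{z,u}$, and $H=O(s^4)$.
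\end{proof}

Let $\widetilde\cA$ be the algebra of functions $f$ on $\Omega\sqcup\dN$ such that $f|_\Omega\in\cA$ and $f(j)=f(o)$ for all large $j\in\dN$.

\begin{thm}\label{thm_comm}
For each $n\in\dN$, the commutative $*$-algebras of bounded operators $\cA$ and $\widetilde\cA$ have the following properties.
\begin{enumerate}
\item[(i)] $\cA$ is a domain, and type I holds for $M_k(\cA)$ if and only if $k\leq n$.
\item[(ii)] Type I holds for $M_k(\widetilde\cA)$ when $k\leq n$. None of the types I--IV holds for $M_k(\widetilde\cA)$ when $k>n$.
\end{enumerate}
\end{thm}
\begin{proof}
(i): By Lemma \ref{lemma_chain} and Proposition \ref{prop_arc}, $X$ is not a sum of squares. The rest is (\ref{eq_square}) and Lemma \ref{lemma_domain}.

(ii): Let $Y\in M_n(\widetilde\cA)_+$ and write $Y=T^*T$ on $\Omega$. Put $T(j)=T(o)$ if $Y(j)=Y(o)$, and $T(j)=Y(j)^{1/2}$ for the finitely many other $j$. This proves the first assertion.

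Let $k>n$. If $C\in M_k(\widetilde\cA)^\circ$, then $C(o)$ is invertible. Otherwise $C$ would annihilate a nonzero matrix function supported at one large $j\in\dN$. Let $X'=\diag(X,0)\in M_k(\widetilde\cA)_+$, extended by zero on $\dN$. We show that $X'$ has no certificate of type II or IV, which also excludes types I and III. In both cases we restrict a supposed certificate to $\Omega$ and choose a chain containing all elements that occur in it.

Suppose that $C^*X'C$ is a sum of squares, where $C\in M_k(\widetilde\cA)^\circ$. Multiplying by the adjugate of $C$ and passing to a principal submatrix, we find that $H=|\det C|^2X$ is a sum of squares. Since $\det C(o)\neq0$, it vanishes to order exactly $2$ on every arc satisfying (\ref{eq_arc}). This contradicts Proposition \ref{prop_arc}.

Now suppose that $X'c=b_1\cdots b_l$ is a certificate of type IV, with $c$ the product of the denominators. Then $c$ commutes with $X'$, and $c(o)$ is invertible. Put $h_j=\prod_{i\neq j}b_i$. The matrix
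$$H'=\sum_jh_jb_jh_j=X'c\sum_jh_j$$
is a sum of squares whose range lies pointwise in that of $X'$. So $H'=\diag(H,0)$, where $H$ satisfies the hypotheses of Proposition \ref{prop_arc}. Take the arc provided there, and regard $z$ as a vector in $\dC^k$.

Along the arc, $c$ commutes with $zz^*$; at $s=0$ this holds by continuity. Hence $X'c=s^2\lambda zz^*$ with $\lambda$ analytic and $\lambda(0)\neq0$. Each $b_j$ commutes with $X'c$, so $b_jz=\beta_jz$ with a nonnegative analytic germ $\beta_j$. We have $\beta_1\cdots\beta_l=s^2\lambda$. Nonnegative germs vanish to even order, so exactly one $\beta_j(0)$ is zero. Therefore
$$z^*H'z=s^2\lambda\sum_j\prod_{i\neq j}\beta_i$$
has order exactly $2$. This contradicts $H=O(s^4)$.
\end{proof}

\section{Denominators over Domains without the Ore Condition}\label{sect_nonore}

We now apply Section \ref{sect_adjoin} with $n=1$ and
$$\Omega_0=\bigsqcup_{N\geq1}K_N,\qquad K_N=\{H\in M_2(M_N(\dC)):\ 0\leq H\leq I\}.$$
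Let $X$ be the function $H\mapsto H$ and $\cA_0$ the algebra generated by its four blocks. Then $X\in M_2(\cA)_+$. Our plan is to continue a certificate for $X$ across the boundary of the positive semidefinite cone.

Fix a chain $T_1,\dots,T_r$. Let $\Gamma_k^N$ be the part of $\Gamma_k$ over $K_N$, and put
$$\cF_k=\dC\langle\xi_{11},\xi_{12},\xi_{21},\xi_{22},\tau_1^{\pm1},\dots,\tau_k^{\pm1}\rangle.$$
The $N$-dimensional representations of $\cF_k$ are the points $v=(H,t_1,\dots,t_k)$ of $V_k^N=M_{2N}(\dC)\times GL_N(\dC)^k$. Let $Z_k^N$ be the subvariety where $H$ has rank at most $N$. Both varieties are irreducible.

\begin{lemma}\label{lemma_generic}
Let $f_1,\dots,f_l\in\cF_k$ be nonzero. There is $N_0$ such that, for every multiple $N$ of $N_0$, no $\det f_i$ vanishes identically on $Z_k^N$.
\end{lemma}
\begin{proof}
Consider the free group on $y_1,y_2,z_1,z_2,\tau_1,\dots,\tau_k$. The substitution $\xi_{ij}\mapsto y_iz_j$ sends distinct reduced words to distinct reduced words, so it embeds $\cF_k$ in the group algebra. Every $N$-dimensional representation of the group gives a point of $Z_k^N$.

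Free groups are residually finite, so all $f_i$ are nonzero in a representation of some dimension $N_0$. By Amitsur's theorem \cite[Section 3.2]{rowen}, generic $N_0\times N_0$ matrices lie in a division subring of the matrices over the field of rational functions in their entries. The values of the $f_i$ at generic matrices are nonzero elements of this subring and hence invertible. This settles $N=N_0$. For multiples of $N_0$ take direct sums.
\end{proof}

Let $\cP_k$ be the free $*$-algebra on $\xi_{ij}=\xi_{ji}^*$ and $\tau_1,\dots,\tau_k$. It maps onto $\cB_k$. Choose self-adjoint $p_k\in\cP_{k-1}$ representing the nonzero elements $Y_k$. Define recursively an algebra homomorphism $p\mapsto\hat p$ from $\cP_r$ to $\cF_r$ that fixes the $\xi_{ij}$ and $\tau_k$ and sends $\tau_k^*$ to $\hat p_k\tau_k^{-1}$.

Call $v=(H,t_1,\dots,t_k)\in V_k^N$ \textit{real} if $H=H^*$ and $t_i^*t_i=p_i(v)$ for $i\leq k$. We do not require $H\geq0$. A point of $\Gamma_k^N$ is real exactly when all its $t_i$ are invertible. By induction on $k$,
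\begin{equation}\label{eq_hat}
p(v)=\hat p(v)\quad\mbox{for $p\in\cP_k$ and real $v\in V_k^N$.}
\end{equation}
Nonempty open subsets of $U(N)$ are Zariski dense in $GL_N(\dC)$. This gives the following principle.
\begin{itemize}
\item[(D)] Let $S\subseteq V_{k-1}^N$ be a set of real points at which $p_k$ is positive definite, and let $O\subseteq U(N)$ be nonempty and open. Then the points $(v,Up_k(v)^{1/2})$ with $v\in S$, $U\in O$ are real. Their Zariski closure is $\overline S\times GL_N(\dC)$, where $\overline S$ is the Zariski closure of $S$.
\end{itemize}

The recursion $t_i=U_i\,p_i(H,t_1,\dots,t_{i-1})^{1/2}$ defines a continuous surjection $\Phi_k:K_N\times U(N)^k\to\Gamma_k^N$. We call $N$ \textit{$k$-admissible} if none of $\det\hat p_1,\dots,\det\hat p_k$ vanishes identically on $Z_k^N$.

\begin{lemma}\label{lemma_dense}
Let $N$ be $k$-admissible.
\begin{enumerate}
\item[(i)] If $O$ is nonempty and open in $K_N\times U(N)^k$, then the real points of $\Phi_k(O)$ are Zariski dense in $V_k^N$. In particular, the real points of $\Gamma_k^N$ are dense in $\Gamma_k^N$ for the Euclidean topology.
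\item[(ii)] The real points of $\Gamma_k^N\cap Z_k^N$ are Zariski dense in $Z_k^N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k=0$. Then (i) holds because $O$ contains a nonempty open set of hermitian matrices. For (ii), the pairs $(G^*,G)$ with $G\in M_{N,2N}(\dC)$ and $\|G\|<1$ are Zariski dense among all pairs $(G',G)$. The products $G'G$ fill $Z_0^N$, so the matrices $G^*G$ are Zariski dense in it.

For the induction step we may assume in (i) that $O$ is a product set. In either case, take the dense set of real points given for $k-1$ and delete the zeros of $\det\hat p_k$. By irreducibility the remaining set is still Zariski dense. It lies in $\Gamma_{k-1}^N$, so $p_k$ is positive definite on it by (\ref{eq_hat}). Now apply (D).
\end{proof}

\begin{lemma}\label{lemma_embed}
An element $p\in\cP_k$ represents zero in $\cB_k$ if and only if $\hat p=0$. Finitely many nonzero elements of $\cB_k$ are simultaneously invertible at some point of $\Gamma_k$.
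\end{lemma}
\begin{proof}
We use induction on $k\geq0$. By the induction hypothesis, $\hat p_1,\dots,\hat p_k$ are nonzero. By Lemma \ref{lemma_generic}, all multiples $N$ of some $N_0$ are $k$-admissible. If $\hat p=0$, then $p$ vanishes on these $\Gamma_k^N$ by (\ref{eq_hat}) and Lemma \ref{lemma_dense}(i). As $\Gamma_k$ is closed under direct sums, $p$ vanishes on all of $\Gamma_k$.

Conversely, take finitely many $p$ with $\hat p\neq0$. Lemma \ref{lemma_generic} gives a $k$-admissible $N$ for which no $\det\hat p$ is identically zero. By Lemma \ref{lemma_dense}(i), all these $p$ are invertible at some real point of $\Gamma_k^N$.
\end{proof}

\begin{thm}\label{thm_nonore}
The $*$-algebra of bounded operators $\cA$ is a domain in which every positive element has the form $t^*t$. If $C\in M_2(\cA)$ and $C^*XC\in\sum M_2(\cA)^2$, then $C(\omega)$ is singular for every $\omega\in\Omega$. In particular, $C$ is not an injective operator, and it is not a diagonal or triangular matrix with nonzero diagonal entries.
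\end{thm}
\begin{proof}
By Lemmas \ref{lemma_chain} and \ref{lemma_embed}, any two nonzero elements of $\cA$ are invertible at a common point. So $\cA$ is a domain, and a triangular matrix with nonzero diagonal entries is invertible at some point. The statement on positive elements is (\ref{eq_square}).

Suppose that $C^*XC=G^*G$ and that $C$ is invertible at some point $\omega$. Choose a chain containing the entries of $C$ and $G$, and represent these matrices over $\cP_r$. By Lemma \ref{lemma_embed} and (\ref{eq_hat}),
\begin{equation}\label{eq_cont}
C(v)^*HC(v)=G(v)^*G(v)
\end{equation}
at every real point $v=(H,t_1,\dots,t_r)$. Choose an $r$-admissible multiple $N$ of $N(\omega)$. Taking direct sums and using Lemma \ref{lemma_dense}(i), we see that $C$ is invertible at some real point of $\Gamma_r^N$. So $\det\hat C$ is not identically zero on $V_r^N$.

By Lemma \ref{lemma_dense}(ii) there is a real point $v_0=\Phi_r(H_0,U_1^0,\dots,U_r^0)$ with $H_0$ singular. All $p_k(v_0)$ are positive definite. Hence the recursion defining $\Phi_r$ still produces real points for all hermitian $H$ near $H_0$ and all unitary $U_k$ near $U_k^0$. Among these $H$, the matrices with a negative eigenvalue form a nonempty open set. By repeated use of (D), the real points over this set are Zariski dense in $V_r^N$. So $C$ is invertible at one of them. This contradicts (\ref{eq_cont}).
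\end{proof}

\noindent\textbf{Remark.} By Theorem \ref{thm_transfer}, type II does hold for $M_2(\cA)$, and $\cA$ is not an Ore domain. Denominators for $X$ are given by Example \ref{ex_rankone}.

\section{Some problems}

The constructions in Sections \ref{sect_comm} and \ref{sect_nonore} use infinitely many generators. Finitely generated commutative algebras are covered by Theorem \ref{thm_transfer}, but we do not know what happens in the non-commutative case.

\smallskip
\noindent\textbf{Problem 1:} \textit{Does type II pass from $\cA$ to $M_n(\cA)$ for every finitely generated $O^*$-algebra $\cA$?}

\smallskip
The domains of Theorem \ref{thm_jets} are finitely generated and those of Theorem \ref{thm_comm} are commutative. Our methods do not give both properties at once.

\smallskip
\noindent\textbf{Problem 2:} \textit{Is there a number $n_0$ such that, for every finitely generated commutative $O^*$-algebra $\cA$, type I for $M_{n_0}(\cA)$ implies type I for all $M_n(\cA)$?}

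\end{document}
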